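\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[algo2e,ruled,linesnumbered]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}

\title{A Short Analysis of Basis Pursuit for Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong, Qiao and Sen (ITCS 2024) showed that Basis Pursuit approximately recovers a vector $x$ in an \emph{arbitrary} $k$-dimensional subspace of $\R^d$ after an adversary has changed $s$ random coordinates by at most $1$ each. Their main theorem consists of three tail bounds on the error of the output $x^*$, proved by extremal set theory.

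We give a self-contained proof, less than a page long, of the single bound
\[
    \Pr[\|x^*-x\|_1\ge t]\le (4ks/d)^{\lfloor t/4\rfloor+1},
\]
which implies all three. The proof uses the triangle inequality, the trace of one matrix, and Markov's inequality. It also gives the optimal expected error $O(ks/d)$ whenever $ks\le d/8$, a guarantee that Kong, Qiao and Sen obtained only under a combinatorial conjecture.
\end{abstract}

\section{Introduction}
When a high-dimensional data point passes through a noisy channel, a few of its entries are almost certain to be damaged. If the point is known to lie in a low-dimensional subspace, we may hope to repair these entries from the others. The usual guarantees for doing so, in sparse recovery and in robust PCA, require that no vector in the subspace be concentrated on a few coordinates.

Kong, Qiao and Sen~\cite{KQS24} showed that approximate recovery needs no such assumption, provided that the corruptions are bounded and randomly located. Their proof treats the harmful sets of locations as a set family and bounds its size by combinatorial arguments. In this work we replace the set family by one weight per coordinate. The proof becomes much shorter, and the bound improves.

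\subsection{Problem Setup}
\paragraph{Notations.} We write $[d]=\{1,\ldots,d\}$, and $v|_J$ for the subvector of $v$ indexed by $J$. Throughout, $k,s\in[d]$. Factors of $\polylog(d)$ are suppressed in $\tilde O(\cdot)$ and $\tilde\Omega(\cdot)$. Results of~\cite{KQS24} are numbered as in the arXiv version.

Both problems below are from~\cite{KQS24}. The main theorem concerns the first, and the second is its application.

\begin{problem}[One Point, Known Subspace]\label{prob:one}
A subspace $U\subseteq\R^d$ of dimension $k$ is known, and $x\in U$ is hidden. Let $S$ be a uniformly random $s$-element subset of $[d]$. An adversary, who sees $x$, $S$ and any other randomness, picks $\tilde x$ such that $\tilde x-x$ is supported on $S$ and $\|\tilde x-x\|_\infty\le B$. Estimate $x$ from $\tilde x$.
\end{problem}

\begin{problem}[Gaussian Dataset, Unknown Subspace]\label{prob:many}
Let $x^{(1)},\ldots,x^{(n)}$ be i.i.d.\ from $\N(\mu,\Sigma)$, where $\mu$ and $\Sigma$ are unknown and the column space $U$ of $\Sigma$ has dimension $k$. Independently, let $S^{(1)},\ldots,S^{(n)}$ be i.i.d.\ uniform $s$-element subsets of $[d]$. An adversary forms $\tilde x^{(i)}$ by overwriting the entries of $x^{(i)}$ in $S^{(i)}$ with arbitrary values. Estimate every $x^{(i)}$ from $\tilde x^{(1)},\ldots,\tilde x^{(n)}$.
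\end{problem}

\subsection{Our Results}
For Problem~\ref{prob:one}, the Basis Pursuit (BP) method~\cite{CDS01} returns any
\[
    x^*\in\operatorname*{argmin}_{\hat x\in U}\|\hat x-\tilde x\|_1 .
\]

\begin{theorem}\label{thm:main}
In Problem~\ref{prob:one} with $B=1$, for every $t>0$ and every choice of the optimum $x^*$,
\[
    \Pr[\|x^*-x\|_1\ge t]\le\left(\frac{4ks}{d}\right)^{\lfloor t/4\rfloor+1}.
\]
\end{theorem}

A few lines of arithmetic turn this into the main theorem of Kong, Qiao and Sen.

\begin{corollary}[Theorem 2 of~\cite{KQS24}]\label{cor:kqs}
The probability $P$ in Theorem~\ref{thm:main} satisfies
\begin{align}
    P&\le\frac{1}{(\lfloor t/4\rfloor+1)!}\left(\frac{12s^2k}{d}\right)^{\lfloor t/4\rfloor+1},\label{eq:first}\\
    P&\le\frac{24ks}{d},\label{eq:second}\\
    P&\le 12k\left(\frac{2s}{d}\right)^{1+\lfloor t/(48k)\rfloor}\qquad\text{if } s\le\sqrt{d/2}.\label{eq:third}
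\end{align}
\end{corollary}

Integrating the tail (Appendix~\ref{sec:expected}) bounds the expected error.

\begin{corollary}[Expected error]\label{cor:expected}
In Problem~\ref{prob:one}, if $ks\le d/8$, then $\E\|x^*-x\|_1\le 32Bks/d$. For all $k$ and $s$, we have $\E\|x^*-x\|_1\le 128\,\frac{Bks}{d}\max\left\{\frac{ks^2}{d},1\right\}$.
\end{corollary}

The second statement is \cite[Corollary 3]{KQS24} without its logarithmic factor. The first answers the question in \cite[Section 6.1]{KQS24}, whether near-optimal error is possible for $ks$ up to a small constant times $d$, without assuming $ks^2=O(d)$. The order $Bks/d$ is best possible, as observed in~\cite{KQS24}: for $U=\Span(\{e_1,\ldots,e_k\})$, the adversary can force BP to err by $B\,|S\cap[k]|$.

The improvement carries over to Problem~\ref{prob:many} and strengthens \cite[Theorem 5]{KQS24}. As in that work, arithmetic is exact and the algorithm is given the scale $B$.

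\begin{theorem}\label{thm:dataset}
There is a constant $c_0>0$ such that the following holds in Problem~\ref{prob:many}. Let $ks\le c_0d$, $n=\tilde\Omega(k^2)$ and $B\coloneqq\sqrt{\max_j\Sigma_{jj}}$. Algorithm~\ref{algo:dataset} runs in $\poly(d,n)$ time, and there is an event $\Ev$ of probability at least $1-1/d$ such that its outputs satisfy, for every $i\in[n]$,
\[
    \E\left[\|\hat x^{(i)}-x^{(i)}\|_1 \,\middle|\, \Ev\right]=O\left(\frac{Bks}{d}\sqrt{\log d}\right).
\]
\end{theorem}

\begin{remark}
The event $\Ev$ is implicit in~\cite{KQS24}, whose proof also takes place on an event of high probability. It cannot be dropped. With probability $(s/d)^n$, the adversary can zero out the first coordinate of every sample, and then the means $\mu$ and $\mu+\lambda e_1$ are indistinguishable. For one of them, any algorithm has unconditional expected error at least $(s/d)^n\lambda/2$, and $\lambda$ is arbitrary.
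\end{remark}

\section{An Overview of the Proof}
Give each coordinate $i\in[d]$ the \emph{weight}
\[
    w_i\coloneqq\max\{u_i: u\in U,\ \|u\|_1\le 1\}\ge 0,
\]
and write $w(T)\coloneqq\sum_{i\in T}w_i$. The weights depend only on $U$. Since $U=-U$, they satisfy
\begin{equation}\label{eq:weights}
    |u_i|\le w_i\|u\|_1\qquad\text{for all } u\in U .
\end{equation}

\paragraph{Large error needs weight.} BP can err only if $S$ has constant weight. Because the corruptions are bounded, an error of $t$ requires more: $S$ must keep constant weight after any $t/4$ of its elements are removed (Lemma~\ref{lemma:necessary}).

\paragraph{Weight is scarce.} The total weight is at most $k$ (Lemma~\ref{lemma:trace}), so $S$ has expected weight at most $ks/d$. This already shows that BP errs with probability $O(ks/d)$. To get the $m$-th power of this bound, we apply Markov's inequality to a sum over $m$-tuples of distinct elements of $S$.

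\section{Related Work}
\paragraph{Comparison to [Kong-Qiao-Sen, ITCS'24].} The only earlier proof of Corollary~\ref{cor:kqs} that we know is the original one~\cite[Section 4]{KQS24}. It derives a quantitative nullspace condition from weighted medians. It then excludes $\Omega(k)$ almost disjoint harmful sets, by merging the coordinates of their witness vectors into a matrix and sampling a diagonally dominant submatrix. Two separate counting arguments follow. One uses Hall's theorem, and the other uses random permutations and packings built from polynomials over finite fields.

Our two lemmas are simpler relatives of the nullspace condition and of the rank argument. The difference is that we take one witness vector per \emph{coordinate} instead of one per \emph{set}. There are then no overlaps to manage, and one expectation replaces both counting arguments.

\paragraph{Capacities in sparse recovery.} The weights $w_i$ are the \emph{capacities} of Shtok and Elad~\cite{SE08}, who trace them to Donoho and Elad~\cite{DE03}. Shtok and Elad note that $w(S)<1/2$ guarantees exact recovery, and they bound the probability of this event for random $S$ in terms of the mean and variance of the weights. Their criterion, together with Lemma~\ref{lemma:trace} and Markov's inequality, already gives~\eqref{eq:second}. Lemma~\ref{lemma:necessary} adapts the criterion to control the size of the error when recovery is not exact.

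\paragraph{Sensitivities and rank bounds.} In the sampling literature the same weights are called $\ell_1$ \emph{sensitivities}~\cite{LS10}, and Lemma~\ref{lemma:trace} is well known there; see, e.g.,~\cite{WY23}. It is commonly derived from Auerbach bases or Lewis weights. The trace argument that we include is essentially the rank bound of Fan and Hoffman~\cite{FH54}.

\paragraph{Tail bounds from symmetric polynomials.} Applying Markov's inequality to an elementary symmetric polynomial is a technique of Schmidt, Siegel and Srinivasan~\cite{SSS95}. Our contribution is to connect these known tools through Lemma~\ref{lemma:necessary}.

\section{Proof of the Recovery Guarantee for Basis Pursuit}
In this section $B=1$, and no result from the works above is assumed.

\subsection{A Consequence of Large Error}
\begin{lemma}\label{lemma:necessary}
If $\|x^*-x\|_1\ge t>0$, then $w(S\setminus R)\ge 1/4$ for every $R\subseteq S$ with $|R|\le t/4$.
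\end{lemma}

\begin{proof}
Let $h\coloneqq x^*-x\in U$ and $\delta\coloneqq\tilde x-x$. Since $x$ is feasible for BP, $\|h-\delta\|_1\le\|\delta\|_1$. The triangle inequality gives $|h_i|+|\delta_i|-|h_i-\delta_i|\le 2\min\{|h_i|,|\delta_i|\}$. Summing over $i$,
\[
    \|h\|_1\le 2\sum_{i=1}^d\min\{|h_i|,|\delta_i|\}\le 2|R|+2\,w(S\setminus R)\,\|h\|_1 .
\]
The last step uses $\delta_i=0$ outside $S$, $|\delta_i|\le1$ on $R$, and~\eqref{eq:weights} on $S\setminus R$. As $2|R|\le t/2\le\|h\|_1/2$, the lemma follows.
\end{proof}

\subsection{Bounding the Total Weight}
\begin{lemma}\label{lemma:trace}
$w([d])\le k$.
\end{lemma}

\begin{proof}
Let $M$ be the $d\times d$ matrix whose $i$-th row attains the maximum in the definition of $w_i$, so that $\tr(M)=w([d])$. The rows lie in $U$, so $M$ has rank at most $k$, and hence at most $k$ nonzero eigenvalues, counted with algebraic multiplicity. The rows have $\ell_1$ norm at most $1$, so $\|Mv\|_\infty\le\|v\|_\infty$ for all $v\in\mathbb{C}^d$, and every eigenvalue has modulus at most $1$. Thus $\tr(M)\le k$.
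\end{proof}

\subsection{Applying Markov's Inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\coloneqq\lfloor t/4\rfloor+1$, and sum $w_{i_1}\cdots w_{i_m}$ over all ordered $m$-tuples of distinct elements of $S$:
\[
    Z\coloneqq\sum_{i_1\in S}w_{i_1}\sum_{i_2\in S\setminus\{i_1\}}w_{i_2}\ \cdots\sum_{i_m\in S\setminus\{i_1,\ldots,i_{m-1}\}}w_{i_m}.
\]
Each sum omits at most $m-1\le t/4$ elements of $S$. So if $\|x^*-x\|_1\ge t$, then Lemma~\ref{lemma:necessary}, applied from the innermost sum outwards, gives $Z\ge4^{-m}$.

Any $m$ fixed distinct indices all lie in $S$ with probability at most $(s/d)^m$. By Lemma~\ref{lemma:trace},
\[
    \E Z\le (s/d)^m\,w([d])^m\le(ks/d)^m .
\]
Markov's inequality now gives $\Pr[Z\ge 4^{-m}]\le(4ks/d)^m$.
\end{proof}

\subsection{Deriving the Three Original Bounds}
\begin{proof}[Proof of Corollary~\ref{cor:kqs}]
Let $q\coloneqq4ks/d$ and $m\coloneqq\lfloor t/4\rfloor+1$, so that $P\le q^m$. We may assume $t\le2s$, since otherwise $P=0$ by
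\begin{equation}\label{eq:trivial}
    \|x^*-x\|_1\le\|x^*-\tilde x\|_1+\|\tilde x-x\|_1\le2\|\tilde x-x\|_1 .
\end{equation}
Then $m\le\lfloor s/2\rfloor+1\le s$, so $m!\le s^m$ and $P\le(sq)^m/m!$, which gives~\eqref{eq:first}. Also $P\le\min\{1,q^m\}\le q$, which gives~\eqref{eq:second}.

For~\eqref{eq:third}, let $r\coloneqq\lfloor t/(48k)\rfloor$. The case $r=0$ is~\eqref{eq:second}. If $r\ge1$, then $48k\le t\le2s$, and $d\ge2s^2$ yields $q\le2k/s\le1/12$. Hence $q^{12k}\le12^{-k}q\le s/d$. Since $m\ge1+12kr$, we get $P\le q\,(s/d)^r=4k\,(s/d)^{1+r}$.
\end{proof}

\section{Application to Gaussian Datasets}
The proof of the main theorem is complete, and we turn to Theorem~\ref{thm:dataset}. The reduction is that of \cite[Section 5]{KQS24}: learn the subspace by robust regression, clip the data, and run BP. We make two small changes. We work with the affine space $\mu+U$, and we clip at a level that does not depend on $n$.

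\subsection{Preliminaries}
We use the same external result as~\cite{KQS24}. It is the noiseless case of Theorem 1.3 of Diakonikolas, Kong and Stewart~\cite{DKS19}, with the extension to unknown covariance that is stated after that theorem.

\begin{fact}[Robust linear regression~\cite{DKS19}]\label{fact:regression}
There are a constant $\eps_0\in(0,1/10]$ and a polynomial-time algorithm with the following guarantee. Draw $N$ i.i.d.\ pairs $(g,c^\top g)$ with $g\sim\N(0,\Gamma)$, where $c\in\R^r$ and the nonsingular matrix $\Gamma$ are unknown. Let an adversary inspect the pairs and replace at most $\eps_0N$ of them. If $N\ge r^2\polylog(r/\tau)$, the algorithm returns $c$ with probability at least $1-\tau$.
\end{fact}

We set $c_0\coloneqq\eps_0/8$. In Algorithm~\ref{algo:dataset}, a regression with $J=\emptyset$ returns the empty vector, and a regression that exceeds its time bound returns an arbitrary vector. The running time is then polynomial.

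\begin{algorithm2e}[h]
\caption{Recovery of a Gaussian Dataset (after~\cite{KQS24})}\label{algo:dataset}
\KwIn{Corrupted samples $\tilde x^{(1)},\ldots,\tilde x^{(n)}$ and the scale $B$.}
\KwOut{Estimates $\hat x^{(1)},\ldots,\hat x^{(n)}$.}
$N\gets\lfloor n/2\rfloor$; $y^{(l)}\gets\tilde x^{(2l-1)}-\tilde x^{(2l)}$ for $l\in[N]$; $J\gets\emptyset$; $A\gets\R^d$\;
\For{$j=1,\ldots,d$}{
    $c\gets$ the output of Fact~\ref{fact:regression} on the pairs $(y^{(l)}|_J,\,y^{(l)}_j)$\;
    \eIf{$y^{(l)}_j=c^\top y^{(l)}|_J$ for more than $N/2$ indices $l$}{
        $b\gets$ the median of $\tilde x^{(i)}_j-c^\top\tilde x^{(i)}|_J$ over $i\in[n]$\;
        $A\gets A\cap\{v: v_j-c^\top v|_J=b\}$\;
    }{
        $J\gets J\cup\{j\}$\;
    }
}
$\nu\gets$ the coordinatewise median of the samples; $L\gets B(1+4\sqrt{\ln d})$\;
\For{$i\in[n]$}{
    $z^{(i)}\gets\tilde x^{(i)}$ with each coordinate $j$ clipped to $[\nu_j-L,\nu_j+L]$\;
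    $\hat x^{(i)}\gets$ a minimizer of $\|v-z^{(i)}\|_1$ over $v\in A$\;
}
\end{algorithm2e}

\subsection{Finding the Subspace}
\begin{lemma}\label{lemma:subspace}
Under the assumptions of Theorem~\ref{thm:dataset}, the first loop ends with $A=\mu+U$ with probability at least $1-1/(2d)$.
\end{lemma}

\begin{proof}
Call $j$ a \emph{pivot} if the functional $u\mapsto u_j$ on $U$ is not a linear combination of the earlier coordinates. There are exactly $k$ pivots. Let $J_j$ be the set of pivots smaller than $j$. The principal submatrix of $\Sigma$ on any set of pivots is nonsingular. For a non-pivot $j$, there is a unique vector $c^{(j)}$ such that $u_j=(c^{(j)})^\top u|_{J_j}$ for all $u\in U$.

Before corruption, the differences $y^{(l)}$ are i.i.d.\ from $\N(0,2\Sigma)$. A given sample or difference has a corrupted location in $J_j\cup\{j\}$ with probability at most $2(k+1)s/d\le\eps_0/2$. By Hoeffding's inequality, Fact~\ref{fact:regression} with $\tau=1/(4d^2)$, and a union bound, the following hold for all $j$, except with probability $2de^{-\eps_0^2N/2}+1/(4d)\le1/(2d)$:
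\begin{itemize}
    \item At most an $\eps_0$ fraction of the samples, and of the differences, are corrupted on $J_j\cup\{j\}$.
    \item If $j$ is not a pivot, the regression of coordinate $j$ on the coordinates in $J_j$ returns $c^{(j)}$.
\end{itemize}

Assume this, and suppose inductively that $J=J_j$ when iteration $j$ starts. If $j$ is a pivot, the clean differences restricted to $J\cup\{j\}$ have a density, so almost surely no hyperplane through the origin contains more than $k$ of them. Whatever $c$ is, at most $k+\eps_0N\le N/2$ indices pass the test, and $j$ joins $J$.

If $j$ is not a pivot, then $c=c^{(j)}$ and the test succeeds. More than half of the samples give the value $\mu_j-c^\top\mu|_J$, so $b$ equals this value, and the new equation holds on $\mu+U$. The $d-k$ equations obtained in this way are independent, since each involves its own non-pivot coordinate. Therefore they define $\mu+U$.
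\end{proof}

\subsection{Putting the Pieces Together}
\begin{proof}[Proof of Theorem~\ref{thm:dataset}]
Fix $j$. The events ``$j\in S^{(i)}$ or $|x^{(i)}_j-\mu_j|>B$'' are independent over $i$, and each has probability at most $s/d+0.32\le0.4$. By Hoeffding's inequality, $\|\nu-\mu\|_\infty\le B$ except with probability $de^{-n/50}\le1/(2d)$. Let $\Ev$ be the event that this bound holds and $A=\mu+U$. By Lemma~\ref{lemma:subspace}, $\Pr[\Ev]\ge1-1/d$.

Now fix $i$ and drop the superscripts. Let $D\coloneqq\|x-\mu\|_\infty$, and let $F$ be the event $D>4B\sqrt{\ln d}$. Then $\Pr[F]\le2d^{-7}$ and $\E D^2\le dB^2$.

On $\Ev\setminus F$, the point $x$ lies in the clipping box, so $z-x$ is supported on $S$ and $\|z-x\|_\infty\le2L$. Consider Problem~\ref{prob:one} with clean point $x-\mu$ and bound $2L$, and an adversary who presents $z-\mu$ on $\Ev\setminus F$ and changes nothing otherwise. By Corollary~\ref{cor:expected},
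\[
    \E\left[\|\hat x-x\|_1\mathbf{1}_{\Ev\setminus F}\right]\le64Lks/d .
\]
On $\Ev\cap F$, the argument in~\eqref{eq:trivial} gives $\|\hat x-x\|_1\le2\|z-x\|_1\le2d(L+B+D)$. By Cauchy--Schwarz,
\[
    \E\left[\|\hat x-x\|_1\mathbf{1}_{\Ev\cap F}\right]\le2d\left(L+B+B\sqrt d\right)\sqrt{2d^{-7}}=O(B/d^2).
\]
Adding the two bounds and dividing by $\Pr[\Ev]\ge1/2$ proves the theorem.
\end{proof}

\section{Discussion and Open Problems}
\subsection{The Combinatorial Conjecture?}
Conjecture 1 of~\cite{KQS24} is a generalization of the Erd\H{o}s Matching Conjecture. Assuming it, Appendix~B of that paper derives the tail bound $e\,((12k+1)s/d)^{\lfloor t/4\rfloor+1}$ for small $ks/d$. Theorem~\ref{thm:main} proves this consequence unconditionally. It does not settle the conjecture, which concerns set families that need not come from a subspace.

\subsection{Beyond $ks=O(d)$?}
Like the original bounds, Theorem~\ref{thm:main} gives no information when $ks\gg d$, and the weights are too coarse in that regime. For example, let $U$ consist of the vectors that are constant on each of $k$ blocks of equal size. Then $w(S)=ks/d$ for every $S$. Yet BP takes a median in each block, so it is exact unless at least half of some block is corrupted. It would be interesting to find an equally short argument that covers this regime for every subspace.

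\appendix

\section{Integrating the Tail Bound}\label{sec:expected}
\begin{proof}[Proof of Corollary~\ref{cor:expected}]
By scaling, take $B=1$. If $q\coloneqq4ks/d\le1/2$, Theorem~\ref{thm:main} gives
\[
    \E\|x^*-x\|_1\le\int_0^\infty q^{\lfloor t/4\rfloor+1}\,\mathrm{d}t=\frac{4q}{1-q}\le\frac{32ks}{d}.
\]
Otherwise $8ks/d>1$, and~\eqref{eq:trivial} bounds the error by $2s\le2s\,(8ks/d)^2=128\cdot\frac{ks}{d}\cdot\frac{ks^2}{d}$.
\end{proof}

\end{document}
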